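\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge0}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\hd}{\hat{\mathbf{d}}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[Positivity of triangular bases in rank 2]{Quiver moduli and positivity of triangular bases of rank-2 cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

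\begin{abstract}
Lee, Li, Rupel and Zelevinsky conjectured that the triangular basis of every rank-2 quantum cluster algebra $\cA_v(b,c)$ has positive structure constants. We disprove this for all pairs $(b,c)$ in which neither number divides the other. For all remaining pairs we prove it in an explicit stable range. Both results come from a product formula for the triangular basis in that range. The same formula expresses the stable intersection cohomology stalks of Nakajima's rank-2 graded quiver varieties in terms of Kronecker moduli spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The triangular basis of Berenstein and Zelevinsky \cite{BZ2} plays the role of the dual canonical basis for an acyclic quantum cluster algebra \cite{BZ1}. In the skew-symmetric case it comes from perverse sheaves on Nakajima's graded quiver varieties, and so it has positive structure constants \cite{KQ}. Li \cite{Li} used this geometry to determine the supports of its elements in the rank-2 algebras $\cA_v(r,r)$. This paper concerns the algebras $\cA_v(b,c)$ with arbitrary $b,c\in\ZZ_{>0}$, to which that geometric description does not apply. Definitions are recalled in \S2.

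For $\bd=(p,q)\in\NN^2$, put $\hd=(bp,cq)$ and call $|\bd|=p+q$ the \emph{depth} of $\bd$. For $\ba\in\ZZ^2$, let $C[\ba]$ be the triangular basis element and $X[\ba]$ the quantum greedy element \cite{LLRZ,LLRZ2} with denominator vector $\ba$. Three families of Laurent polynomials in $v$ are defined by
\begin{gather*}
C[\ba]=\sum_{\bd}e_\ba(\bd)\,X^{\hd-\ba}=\sum_{\bd}g_\ba(\bd)\,X[\ba-\hd],\\
C[\ba]\,C[\ba']=\sum_{\bd}m_{\ba,\ba'}(\bd)\,C[\ba+\ba'-\hd].
\end{gather*}
We call a Laurent polynomial \emph{positive} if it lies in $\NN[v^{\pm1}]$. The following statements are contained in two conjectures of Lee, Li, Rupel and Zelevinsky.

\begin{conjecture}[{\cite[Conjectures 13(b) and 16]{LLRZ}}]\label{conj}
For all $b,c\in\ZZ_{>0}$:

{\rm(a)} every structure constant $m_{\ba,\ba'}(\bd)$ is positive;

{\rm(b)} every coefficient $g_\ba(\bd)$ is positive.
\end{conjecture}

Part (a) is the strong positivity conjecture recalled at the beginning of \cite{Li}. It would imply that every $e_\ba(\bd)$ is positive.

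For $n\ge1$, call $\ba\in\NN^2$ \emph{$n$-large} if $a_1+a_2\ge4bcn^3$. By the \emph{stable range} we mean the coefficients of depth at most $n$ attached to $n$-large vectors. Our main theorem decides all three positivity questions in this range.

\begin{theorem}\label{main}
Let $b,c,n\in\ZZ_{>0}$.

{\rm(i)} Assume $b\nmid c$ and $c\nmid b$. There are arbitrarily large $a_1,a_2$ for which the lowest term of $m_{(a_1,0),(0,a_2)}(1,1)$ has coefficient $-1$. In particular, Conjecture \ref{conj}(a) is false for $\cA_v(b,c)$, already for a product of two cluster monomials.

{\rm(ii)} Assume $b\mid c$ or $c\mid b$. If $\ba,\ba'$ are $n$-large and $|\bd|\le n$, then $m_{\ba,\ba'}(\bd)$ is positive.

{\rm(iii)} For arbitrary $b,c$, if $\ba$ is $n$-large and $|\bd|\le n$, then $e_\ba(\bd)$ and $g_\ba(\bd)$ are positive.
\end{theorem}

An instance of (i) that can be checked by hand is given in \S\ref{ex23}. The positivity statements are proved only in the stable range. We do not settle Conjecture \ref{conj}(a) in full for divisible pairs, nor Conjecture \ref{conj}(b) in full.

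\medskip

The theorem follows from an explicit description of the basis. Let $\Gamma$ be the set of primitive vectors $(p,q)\in\NN^2$, ordered by increasing $q/p$, and let $\Gamma_n=\{\gamma\in\Gamma:|\gamma|\le n\}$. Put
$$\langle\bd,\ba\rangle=bpa_2-cqa_1,\qquad E_w(Z)=\prod_{j\ge0}(1+w^{2j+1}Z)^{-1}.$$
Let $E_1=E_{v^b}(X_1^b)$ and $E_2=E_{v^c}(X_2^c)$. There are unique power series $S_\gamma(Z)$ with constant term $1$ such that
\begin{equation}\label{rays}
E_2E_1=\prod_{\gamma\in\Gamma}S_\gamma(X^{\hat\gamma}),
\end{equation}
with the factors in increasing order. For each $\delta\in\ZZ$ there is a unique factorization
\begin{equation}\label{birkhoff}
S_\gamma(v^{-\delta}Z)^{-1}=G_{\gamma,\delta}(Z)\,P_{\gamma,\delta}(Z)
\end{equation}
with $G_{\gamma,\delta}\in1+Z\,\ZZ[v+v^{-1}][[Z]]$ and $P_{\gamma,\delta}\in1+vZ\,\ZZ[[v]][[Z]]$. Both factors are infinite products whose exponents are read off from intersection Betti numbers of quiver moduli; see \eqref{Phi} and \eqref{GP}. Recall the set of positive imaginary roots
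$$\Phi^{im}_+=\{\ba\in\ZZ_{>0}^2:ca_1^2-bca_1a_2+ba_2^2\le0\}.$$

\begin{theorem}\label{formula}
Let $\ba\in\Phi^{im}_+$ be $n$-large. Choose $\gamma\in\Gamma_n$ so that $\delta=\langle\gamma,\ba\rangle$ has the smallest absolute value. For $|\bd|\le n$, the coefficient $g_\ba(\bd)$ vanishes unless $\bd=k\gamma$ for some $k$. In that case it is the coefficient of $Z^k$ in $G_{\gamma,-|\delta|}(Z)$.
\end{theorem}

\medskip

For $b=c=r$ the other factor in \eqref{birkhoff} has a geometric meaning. Let $\mathbf E_{\bd}(w_1,w_2)$ be the variety of $r$-tuples of $w_1\times w_2$ matrices whose columns together span a space of dimension at most $p$, and whose rows together span a space of dimension at most $q$. This is an affine graded quiver variety. Li \cite[\S9]{Li} treats the stalk at $0$ of its intersection complex as an analogue of a Kazhdan--Lusztig polynomial, and asks for a model of it. We obtain one in the limit.

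Let $\Omega_\bd(j)=\dim IH^{j+\dim\mathcal M_\bd}(\mathcal M_\bd)$, where $\mathcal M_\bd$ is the moduli space of semistable representations of dimension $\bd$ of the $r$-Kronecker quiver. If there is no stable representation, put $\Omega_\bd(j)=0$.

\begin{corollary}\label{stalks}
Let $\gamma=(p,q)\in\Gamma$ satisfy $p\le rq$ and $q\le rp$, and let $s\in\ZZ$. As $w_1,w_2\to\infty$ with $pw_1-qw_2=s$, each coefficient of
$$\sum_{k\ge0}\sum_i\dim\mathcal H^{-i}\big(IC_{\mathbf E_{k\gamma}(w_1,w_2)}\big)_0\;t^iZ^k$$
is eventually equal to the corresponding coefficient of
$$\prod_{k\ge1}\prod_{j\in\ZZ}\prod_{l\ge0}\Big(1+(-1)^jt^{|j-ks|+2l+1}Z^k\Big)^{(-1)^j\Omega_{k\gamma}(j)}.$$
\end{corollary}

With $j$ in place of $|j-ks|$, this product is the generating series for the cohomology of the stacks of semistable representations.

\medskip

The closest earlier work concerns the greedy basis. Its positivity fails for $(b,c)=(2,3)$ \cite{LLRZ}, and this failure was traced to the series $S_\gamma$ in \cite{CFM,Nakanishi}. Tang \cite{Tang} recently proved that greedy elements are universally positive when $b\mid c$ or $c\mid b$. We follow Tang in splitting a quantum dilogarithm into several factors, and Theorem \ref{main}(ii) relies on Tang's Schur positivity theorem. Lemma \ref{greedy} is a truncated quantum form of the identification of greedy elements with theta functions \cite{haiku}. The idea of testing a basis element by multiplying it with a product of quantum dilogarithms comes from work of Gaiotto and collaborators on Schur indices (see \cite{CGS}); a closely related lattice is constructed in general by Fei and Liu \cite{FL}. Negative structure constants for canonical bases of non-symmetric quantum groups were observed earlier by Yamane and by Tsuchioka.

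Section 2 recalls the triangular basis and gives a criterion for recognizing its elements. Section 3 relates the series $S_\gamma$ to quiver moduli. Section 4 treats a single factor of \eqref{rays}. Theorems \ref{main} and \ref{formula} are reduced to that case in \S5, and Corollary \ref{stalks} is proved in \S6. Examples appear in \S7. The proofs of two lemmas are deferred to \S8.

\section{Quantum cluster algebras and triangular bases}

\subsection{Rank-2 quantum cluster algebras}
We use the conventions of \cite{LLRZ,Li}. Let $\mathcal T$ be the $\ZZ[v^{\pm1}]$-algebra generated by $X_1^{\pm1},X_2^{\pm1}$ subject to $X_2X_1=v^2X_1X_2$. The monomials $X^{\ba}=v^{a_1a_2}X_1^{a_1}X_2^{a_2}$ satisfy
$$X^{\ba}X^{\ba'}=v^{-\det(\ba,\ba')}X^{\ba+\ba'}.$$
The \emph{bar-involution} is the anti-automorphism that inverts $v$ and fixes every $X^\ba$.

The algebra $\cA_v(b,c)\subset\mathcal T$ is generated by the cluster variables $X_m$, $m\in\ZZ$. They are defined by $X_{m+1}X_{m-1}=v^bX_m^b+1$ for odd $m$ and $X_{m+1}X_{m-1}=v^cX_m^c+1$ for even $m$. In particular,
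$$X_0=X_2^{-1}(1+v^bX_1^b),\qquad X_3=(1+v^cX_2^c)X_1^{-1}.$$

Let $\hT_\ba$ be the space of formal sums $\sum_{\bd\in\NN^2}f_\bd X^{\hd-\ba}$ with $f_\bd\in\QQ(v)$. We view rational functions as Laurent series in $v$ when convenient. The product extends to $\hT_\ba\times\hT_{\ba'}\to\hT_{\ba+\ba'}$, and the bar-involution extends to each $\hT_\ba$. An element is \emph{pointed at $\ba$} if $f_0=1$. For $F,F'\in\hT_\ba$ we write $F\equiv_nF'$ if their coefficients of depth at most $n$ agree. This relation is compatible with products.

\subsection{Triangular bases}
Put $[x]_+=\max(x,0)$. The \emph{standard monomials}
$$M[\ba]=v^{a_1a_2}X_3^{[a_1]_+}X_1^{[-a_1]_+}X_2^{[-a_2]_+}X_0^{[a_2]_+}\qquad(\ba\in\ZZ^2)$$
form a basis of $\cA_v(b,c)$.

\begin{definition}[\cite{BZ2}]
The \emph{triangular basis} consists of the unique bar-invariant elements $C[\ba]\in\cA_v(b,c)$ such that $C[\ba]-M[\ba]\in\bigoplus_{\ba'}v\ZZ[v]\,M[\ba']$.
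\end{definition}

The elements $M[\ba]$, $C[\ba]$ and $X[\ba]$ are pointed at $\ba$. If $\ba\notin\Phi^{im}_+$, then $C[\ba]=X[\ba]$ is a cluster monomial \cite{BZ2,LLRZ}. By pointedness, the expansion of $F\in\cA_v(b,c)\cap\hT_\ba$ in any of the three bases involves only the labels $\ba-\hd$. Its coefficients with $|\bd|\le n$ depend only on the class of $F$ modulo $\equiv_n$.

The $\ZZ[v^{\pm1}]$-linear map $X^{(a_1,a_2)}\mapsto X^{(a_2,a_1)}$ is an anti-isomorphism $\cA_v(b,c)\to\cA_v(c,b)$. It commutes with the bar-involution and sends $M[a_1,a_2]$ to $M[a_2,a_1]$. Hence it sends $C[a_1,a_2]$ to $C[a_2,a_1]$, and it is enough to prove Theorem \ref{main}(ii) for $b\mid c$.

\subsection{A criterion}
Euler's identities give
\begin{equation}\label{euler}
E_w(Z)=\sum_{k\ge0}\frac{(-w)^kZ^k}{\prod_{i=1}^k(1-w^{2i})},\qquad
E_w(Z)^{-1}=\sum_{k\ge0}\frac{w^{k^2}Z^k}{\prod_{i=1}^k(1-w^{2i})}.
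\end{equation}
So $E_1,E_2\in\hT_0$ and $\overline{E_i}=E_i^{-1}$. We also have $E_w(w^2Z)=(1+wZ)E_w(Z)$.

\begin{lemma}\label{std}
For every $\ba\in\ZZ^2$,
$$E_2\,M[\ba]\,E_1=\sum_{\bd=(p,q)}\frac{(-1)^{p+q}\,v^{\,bp(1+|a_2|)+cq(1+|a_1|)+bcpq}}{\prod_{i=1}^p(1-v^{2bi})\prod_{j=1}^q(1-v^{2cj})}\,X^{\hd-\ba}.$$
\end{lemma}

\begin{proof}
The functional equation of $E_w$ gives $E_2X_3=X_1^{-1}E_2$ and $X_0E_1=E_1X_2^{-1}$. Moreover, $E_2X_1=X_1E_{v^c}(v^{2c}X_2^c)$ and $X_2E_1=E_{v^b}(v^{2b}X_1^b)X_2$. Therefore the left side equals
$$v^{a_1a_2}X_1^{-a_1}\,E_{v^c}(v^{2c[-a_1]_+}X_2^c)\,E_{v^b}(v^{2b[-a_2]_+}X_1^b)\,X_2^{-a_2}.$$
Expand it by \eqref{euler}, and use $a_i+2[-a_i]_+=|a_i|$ together with
\[v^{a_1a_2}X_1^{-a_1}X_2^{cq}X_1^{bp}X_2^{-a_2}=v^{\,bpa_2+cqa_1+bcpq}X^{\hd-\ba}.\qedhere\]
\end{proof}

\begin{proposition}\label{criterion}
Let $F\in\hT_\ba$ be bar-invariant, with coefficients in $\ZZ[v^{\pm1}]$. If all coefficients of depth at most $n$ in $E_2FE_1-X^{-\ba}$ lie in $v\ZZ[[v]]$, then $F\equiv_nC[\ba]$.
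\end{proposition}

\begin{proof}
By Lemma \ref{std}, $C[\ba]$ satisfies the same hypothesis. Suppose that $F-C[\ba]$ has a nonzero coefficient of depth at most $n$, and take one of minimal depth. It is also a coefficient of $E_2(F-C[\ba])E_1$, so it lies in $v\ZZ[[v]]$. A bar-invariant Laurent polynomial in $v\ZZ[[v]]$ is zero, a contradiction.
\end{proof}

\section{Factorization along rays and quiver moduli}

\subsection{Formal properties}
We abbreviate $S_\gamma(X^{\hat\gamma})$ to $S_\gamma$. Note that $S_{(1,0)}=E_1$ and $S_{(0,1)}=E_2$, and that $S_\gamma\equiv_n1$ for $\gamma\notin\Gamma_n$.

\begin{lemma}\label{formal}
Let $U$ be a product of elements $S_\gamma^{\pm1}$ in which each $\gamma$ occurs finitely often.

{\rm(a)} The coefficient of $X^{\hd}$ in $U$ lies in $v^{-bcpq}\ZZ[[v]]$, where $\bd=(p,q)$.

{\rm(b)} Conjugation by $U$ commutes with the bar-involution.

{\rm(c)} Conjugation by $U$ preserves the series with coefficients in $\ZZ[v^{\pm1}]$.
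\end{lemma}

\begin{proof}
(a) The series with this property form a ring, because
$$pq+p'q'+(pq'-p'q)\le(p+p')(q+q').$$
The ring contains $E_1$, $E_2$, and the inverses of its elements with constant term $1$. By \eqref{rays}, a coefficient of $S_\gamma$ equals the same coefficient of $E_2E_1$ minus contributions from products of terms of smaller depth. By induction on the depth, each $S_\gamma$ lies in the ring.

(b) The map $F\mapsto\overline F^{\,-1}$ is an automorphism of the group of series with constant term $1$, and it fixes $E_1$ and $E_2$. By the uniqueness in \eqref{rays} it fixes each $S_\gamma$, and hence $U$.

(c) This holds for $E_1$ and $E_2$ by the functional equation. Let $\bd$ be a positive multiple of $\gamma$, and let $\ba\in\ZZ^2$. By \eqref{rays}, the $\bd$-coefficients of $(E_2E_1)X^{-\ba}(E_2E_1)^{-1}$ and $S_\gamma X^{-\ba}S_\gamma^{-1}$ differ by a sum of products of coefficients of smaller depth of series $S_{\gamma'}X^{-\ba'}S_{\gamma'}^{-1}$. Induction on $|\bd|$ proves the claim for all $S_\gamma$. It follows for $S_\gamma^{-1}$ by unitriangularity.
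\end{proof}

\subsection{Quiver moduli}
Consider a quiver with a set $I$ of sources, a set $J$ of sinks, and $h$ arrows from each source to each sink. A dimension vector $\be$ \emph{lies over} $(p,q)$ if $\sum_{i\in I}e_i=p$ and $\sum_{j\in J}e_j=q$. A representation over $(p,q)$ is semistable if $qp'\le pq'$ for every subrepresentation over $(p',q')$. It is stable if the inequality is strict for all nonzero proper subrepresentations.

Let $\mathcal M_\be$ be the moduli space of semistable complex representations. Put $\Omega_\be(s)=\dim IH^{s+\dim\mathcal M_\be}(\mathcal M_\be)$ if there is a stable representation, and $\Omega_\be(s)=0$ otherwise. Take commuting variables $y_i$ $(i\in I)$ and commuting variables $z_j$ $(j\in J)$ with $z_jy_i=t^{2h}y_iz_j$. For $\be$ over $(p,q)$, set $x^\be=t^{hpq}\prod_iy_i^{e_i}\prod_jz_j^{e_j}$.

We use two known results. The first combines the Harder--Narasimhan factorization with the theorem of Meinhardt and Reineke. See also \cite[\S6]{DM} and the proof of \cite[Proposition 5.1]{Tang}.

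\begin{theorem}[\cite{Reineke,MR}]\label{DT}
With the outer product in increasing order,
$$\prod_{j\in J}E_t(z_j)\prod_{i\in I}E_t(y_i)=\prod_{\gamma\in\Gamma}\ \prod_{\be\text{ over }\ZZ_{>0}\gamma}\ \prod_{s\in\ZZ}E_t\big((-t)^sx^\be\big)^{(-1)^s\Omega_\be(s)}.$$
If $\be$ lies over $(p,q)$ and $\Omega_\be(s)\ne0$, then $s\equiv1+p+q+hpq\pmod2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{Tang}}]\label{schur}
Assume $|J|=1$. For all $p,q>0$ and $s\in\ZZ$, the polynomial $\sum_{\be\text{ over }(p,q)}\Omega_\be(s)\prod_{i\in I}y_i^{e_i}$ is a nonnegative integral combination of Schur polynomials.
\end{theorem}

The same is true when $pq=0$, since then only simple representations are stable.

We apply these theorems with
$$h=\gcd(b,c),\qquad I=\{1,\dots,c/h\},\qquad J=\{1,\dots,b/h\},\qquad t=v^{bc/h}.$$
Substitute $y_i=v^{b(|I|+1-2i)}X_1^b$ and $z_j=v^{c(|J|+1-2j)}X_2^c$. This respects the commutation relations. It turns $\prod_iE_t(y_i)$ into $E_1$ and $\prod_jE_t(z_j)$ into $E_2$. For $\be$ over $\bd$, it turns $x^\be$ into $v^{\mathrm{wt}(\be)}X^{\hd}$, where
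$$\mathrm{wt}(\be)=b\sum_{i\in I}(|I|+1-2i)e_i+c\sum_{j\in J}(|J|+1-2j)e_j.$$
For $\bd=(p,q)\ne0$, put $\epsilon_\bd=(-1)^{1+p+q+hpq}$, and define integers $\phi_\bd(i)\ge0$ by
\begin{equation}\label{Phi}
\sum_{i\in\ZZ}\phi_\bd(i)v^i=\frac{t}{1-t^2}\sum_{\be\text{ over }\bd}\ \sum_s\Omega_\be(s)\,t^sv^{\mathrm{wt}(\be)}.
\end{equation}
They vanish for $i\ll0$. Theorem \ref{DT} and the uniqueness in \eqref{rays} give
\begin{equation}\label{Sproduct}
S_\gamma(Z)^{-1}=\prod_{k\ge1}\prod_{i\in\ZZ}(1+\epsilon_{k\gamma}v^iZ^k)^{\epsilon_{k\gamma}\phi_{k\gamma}(i)}.
\end{equation}

Divisibility enters the proof of Theorem \ref{main}(ii) only through the next lemma, which is proved in \S8.

\begin{lemma}\label{key}
Assume $b\mid c$. Let $\bd\neq0$ and $x=\langle\bd,\ba\rangle$ with $\ba\in\ZZ^2$. Then $\phi_\bd(x+i)\ge\phi_\bd(x-i)$ for all $i\ge0$.
\end{lemma}

\section{The case of a single ray}

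In this section $\gamma\in\Gamma$ is fixed, and we write $G_\delta,P_\delta$ for $G_{\gamma,\delta},P_{\gamma,\delta}$. For $f(Z)=\sum_kf_kZ^k$, put
$$[\ba;f]=\sum_{k\ge0}f_kX^{k\hat\gamma-\ba}.$$
The number $\delta=\langle\gamma,\ba\rangle$ does not change when $\ba$ is replaced by $\ba-k\hat\gamma$. If $\delta'=\langle\gamma,\ba'\rangle$, then
\begin{equation}\label{mult}
[\ba;f]\,[\ba';f']=v^{-\det(\ba,\ba')}\big[\ba+\ba';\,f(v^{\delta'}Z)f'(v^{-\delta}Z)\big].
\end{equation}

The factorization \eqref{birkhoff} exists and is unique by induction on the degree in $Z$, because $\ZZ((v))=\ZZ[v+v^{-1}]\oplus v\ZZ[[v]]$. To make it explicit, take integers $A_k(i)$ that vanish for $i\ll0$, and set
$$\Exp\big(A_k(i)\big)=\prod_{k\ge1}\prod_{i\in\ZZ}(1+\epsilon_{k\gamma}v^iZ^k)^{\epsilon_{k\gamma}A_k(i)}.$$
This operation is injective and turns sums into products. If all $A_k(i)\ge0$, the result has nonnegative coefficients. By \eqref{Sproduct}, $S_\gamma(v^{-\delta}Z)^{-1}=\Exp(\phi_{k\gamma}(k\delta+i))$. Hence
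\begin{equation}\label{GP}
\begin{aligned}
G_\delta&=\Exp\big(\phi_{k\gamma}(k\delta-|i|)\big),\\
P_\delta&=\Exp\big(\phi_{k\gamma}(k\delta+i)-\phi_{k\gamma}(k\delta-|i|)\big).
\end{aligned}
\end{equation}
Indeed, for each $k$ the first exponent is even in $i$ and finitely supported, while the second vanishes for $i\le0$. In particular, $G_\delta$ has positive coefficients for all $b,c$.

\begin{definition}
For $\ba\in\ZZ^2$ and $\delta=\langle\gamma,\ba\rangle$, let $L_\gamma[\ba]=[\ba;G_\delta]$.
\end{definition}

\begin{lemma}\label{local}
Let $\delta=\langle\gamma,\ba\rangle$ and $\kappa=bcn^2$.

{\rm(a)} $P_\delta=P_{-\delta}$.

{\rm(b)} $L_\gamma[\ba]S_\gamma=[\ba;P_\delta^{-1}]$ and $S_\gamma^{-1}L_\gamma[\ba]S_\gamma=[\ba;G_{-\delta}]$. Thus $L_\gamma[\ba]$ and $S_\gamma^{-1}L_\gamma[\ba]S_\gamma$ both have positive coefficients.

{\rm(c)} If $\delta\le-\kappa$, then $L_\gamma[\ba]\equiv_nX^{-\ba}$. If $\delta\ge\kappa$, then $L_\gamma[\ba]\equiv_nS_\gamma X^{-\ba}S_\gamma^{-1}$.
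\end{lemma}

\begin{proof}
By \eqref{mult}, $S_\gamma X^{-\ba}S_\gamma^{-1}=[\ba;S_\gamma(v^\delta Z)/S_\gamma(v^{-\delta}Z)]$. Lemma \ref{formal}(b),(c) shows that this quotient has coefficients in $\ZZ[v+v^{-1}]$. So (a) follows from the uniqueness in \eqref{birkhoff}. Part (b) follows from \eqref{mult} and (a).

Suppose $|\delta|\ge\kappa$ and $0<k|\gamma|\le n$. By Lemma \ref{formal}(a), the coefficient of $Z^k$ in $S_\gamma(v^{|\delta|}Z)^{-1}$ lies in $v\ZZ[[v]]$. So $G_{-|\delta|}$ has no terms in these degrees, and (c) follows from the definition and (b).
\end{proof}

\begin{proposition}\label{localproduct}
Let $\delta=\langle\gamma,\ba\rangle$ and $\delta'=\langle\gamma,\ba'\rangle$. Then
$$L_\gamma[\ba]\,L_\gamma[\ba']=v^{-\det(\ba,\ba')}\sum_{k\ge0}\alpha_k\,L_\gamma[\ba+\ba'-k\hat\gamma],$$
where
$$\sum_k\alpha_kZ^k=\frac{G_\delta(v^{\delta'}Z)\,G_{\delta'}(v^{-\delta}Z)}{G_{\delta+\delta'}(Z)}.$$
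If $b\mid c$, then every $\alpha_k$ is positive.
\end{proposition}

\begin{proof}
The formula follows from \eqref{mult}. By \eqref{GP}, $\sum_k\alpha_kZ^k=\Exp(A_k(i))$, where
$$A_k(i)=\phi(x-|i-x'|)+\phi(x'-|i+x|)-\phi(x+x'-|i|).$$
Here $\phi=\phi_{k\gamma}$, $x=k\delta$ and $x'=k\delta'$. We show that $A_k(i)\ge0$. The expression is unchanged under $(x,x',i)\mapsto(x',x,-i)$, so we may assume $i\ge0$.

\smallskip
\noindent{\bf Case 1.} $i\ge x'$. The first and third terms cancel, and the second is nonnegative.

\smallskip
\noindent{\bf Case 2.} $-x\le i<x'$. Lemma \ref{local}(a) and the injectivity of $\Exp$ give
$$\phi(x+j)-\phi(x-j)=\phi(-x+j)-\phi(-x-j)\qquad(j>0).$$
With $j=x'-i$ we obtain
$$A_k(i)=\phi(x-j)+\phi(-x+j)-\phi(x+j)=\phi(-x-j)\ge0.$$

\noindent{\bf Case 3.} $i<x'$ and $i<-x$. Then
$$A_k(i)=\phi(x-x'+i)+\phi(x+x'+i)-\phi(x+x'-i).$$
Since $x+x'=\langle k\gamma,\ba+\ba'\rangle$, this is nonnegative by Lemma \ref{key}.
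\end{proof}

\section{Proofs of the main results}

Fix $n$ and put $\kappa=bcn^2$.

\subsection{Reduction to a single ray}

\begin{definition}
Let $\gamma\in\Gamma_n$ and $K\in\ZZ_{>0}$. A vector $\ba\in\ZZ^2$ is \emph{$(\gamma,K)$-separated} if $\langle\gamma',\ba\rangle\ge K$ for all $\gamma'<\gamma$ in $\Gamma_n$, and $\langle\gamma',\ba\rangle\le-K$ for all $\gamma'>\gamma$ in $\Gamma_n$.
\end{definition}

For $\gamma'\in\Gamma_n$ and $|\bd|\le n$ we have $|\langle\gamma',\hd\rangle|=bc|\det(\gamma',\bd)|\le\kappa$. So if $\ba$ is $(\gamma,K)$-separated and $K>\kappa$, then all the vectors $\ba-\hd$ with $|\bd|\le n$ are $(\gamma,K-\kappa)$-separated. The next lemma is proved in \S8.

\begin{lemma}\label{sep}
Every $n$-large vector is $(\gamma,2\kappa)$-separated for some $\gamma\in\Gamma_n$.
\end{lemma}

Write \eqref{rays} as $E_2E_1=S_{<\gamma}S_\gamma S_{>\gamma}$, and put $U_\gamma=E_2^{-1}S_{<\gamma}$.

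\begin{theorem}\label{stable}
Let $\ba$ be $(\gamma,K)$-separated with $K\ge\kappa$, and let $\delta=\langle\gamma,\ba\rangle$. Then
$$C[\ba]\equiv_nU_\gamma\,L_\gamma[\ba]\,U_\gamma^{-1}.$$
Moreover, in depth at most $n$, the coefficients of $E_2C[\ba]E_1$ and $[\ba;P_{\gamma,\delta}^{-1}]$ agree modulo $v^{K-\kappa+1}\ZZ[[v]]$.
\end{theorem}

\begin{proof}
Let $F=U_\gamma L_\gamma[\ba]U_\gamma^{-1}$. By Lemma \ref{formal}, it is bar-invariant and has coefficients in $\ZZ[v^{\pm1}]$. Since $E_2U_\gamma=S_{<\gamma}$ and $U_\gamma^{-1}E_1=S_\gamma S_{>\gamma}$, Lemma \ref{local}(b) gives
$$E_2FE_1=S_{<\gamma}\,[\ba;P_{\gamma,\delta}^{-1}]\,S_{>\gamma}.$$
Choose one term from each of the three factors, indexed by $\bd_1,\bd_2,\bd_3$ respectively. Write $\bd_i=(p_i,q_i)$, and assume that the sum $(p,q)$ has depth at most $n$. By Lemma \ref{formal}(a), the coefficient of the product of these terms lies in $v^N\ZZ[[v]]$, where
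$$N=\langle\bd_1,\ba\rangle-\langle\bd_3,\ba\rangle-bc\Big(p_1q_1+p_3q_3+\sum_{i<j}\det(\bd_i,\bd_j)\Big).$$
As $\det(\bd_i,\bd_j)\le p_iq_j$, the expression in parentheses is at most $pq<n^2$.

The vector $\bd_1$ is a sum of elements of $\Gamma_n$ below $\gamma$, and $\bd_3$ is a sum of elements of $\Gamma_n$ above $\gamma$. Hence $N>K-\kappa$ unless $\bd_1=\bd_3=0$. Thus $E_2FE_1$ and $[\ba;P_{\gamma,\delta}^{-1}]$ agree modulo $v^{K-\kappa+1}$ in depth at most $n$. Since $P_{\gamma,\delta}\equiv1$ modulo $v$, Proposition \ref{criterion} gives $F\equiv_nC[\ba]$.
\end{proof}

A \emph{positive combination} will mean a linear combination with coefficients in $\NN[v^{\pm1}]$. The next statement holds for all $b,c$.

\begin{proposition}\label{transport}
Let $\ba$ be $n$-large. For every $\gamma\in\Gamma_n$, the series $F_\gamma=U_\gamma^{-1}C[\ba]U_\gamma$ is, modulo $\equiv_n$, a positive combination of the $L_\gamma[\ba-\hd]$ with $|\bd|\le n$.
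\end{proposition}

\begin{proof}
Let $\ba$ be $(\gamma_0,2\kappa)$-separated. For $\gamma=\gamma_0$ the claim is Theorem \ref{stable}. We move away from $\gamma_0$ one step at a time. If $\gamma<\gamma^+$ are consecutive in $\Gamma_n$, then $U_{\gamma^+}\equiv_nU_\gamma S_\gamma$, so
$$F_\gamma\equiv_nS_\gamma F_{\gamma^+}S_\gamma^{-1}.$$
Below, $\ba'$ ranges over the vectors $\ba-\hd$ with $|\bd|\le n$. All of them are $(\gamma_0,\kappa)$-separated.

Suppose that $\gamma^+\le\gamma_0$ and that the claim holds for $\gamma^+$. By Lemma \ref{local}(b), $F_{\gamma^+}$ is a positive combination of the monomials $X^{-\ba'}$ modulo $\equiv_n$. Since $\langle\gamma,\ba'\rangle\ge\kappa$, Lemma \ref{local}(c) gives $S_\gamma X^{-\ba'}S_\gamma^{-1}\equiv_nL_\gamma[\ba']$. So the claim holds for $\gamma$.

Suppose that $\gamma\ge\gamma_0$ and that the claim holds for $\gamma$. By Lemma \ref{local}(b), $F_{\gamma^+}\equiv_nS_\gamma^{-1}F_\gamma S_\gamma$ is again a positive combination of the $X^{-\ba'}$. Since $\langle\gamma^+,\ba'\rangle\le-\kappa$, we have $X^{-\ba'}\equiv_nL_{\gamma^+}[\ba']$. So the claim holds for $\gamma^+$.
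\end{proof}

\subsection{Comparison with the greedy basis}
By \cite[Theorem 7]{LLRZ}, proved in \cite{LLRZ2}, the coefficients $f(p,q)$ of $X[\ba]$ are determined by $f(0,0)=1$ and the following equations for $\bd=(p,q)\ne0$:
\begin{equation}\label{recurrence}
\begin{aligned}
\sum_{k=0}^p(-1)^kf(p-k,q){[a_2-cq]_++k-1\brack k}_{v^b}&=0&&\text{if }\langle\bd,\ba\rangle\ge0,\\
\sum_{k=0}^q(-1)^kf(p,q-k){[a_1-bp]_++k-1\brack k}_{v^c}&=0&&\text{if }\langle\bd,\ba\rangle\le0.
\end{aligned}
\end{equation}
The brackets denote bar-invariant quantum binomial coefficients.

\begin{lemma}\label{greedy}
Assume $a_1\ge bn$ and $a_2\ge cn$. Write \eqref{rays} as $E_2E_1=S_+S_0S_-$, grouping the factors by the sign of $\langle\gamma,\ba\rangle$. Then
$$X[\ba]\equiv_nE_2^{-1}S_+X^{-\ba}S_+^{-1}E_2.$$
\end{lemma}

\begin{proof}
Call the right side $\Theta$. We have $E_2^{-1}S_+S_0=E_1S_-^{-1}$, and $S_0$ commutes with $X^{-\ba}$. Therefore
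$$E_1^{-1}\Theta E_1=S_-^{-1}X^{-\ba}S_-,\qquad E_2\Theta E_2^{-1}=S_+X^{-\ba}S_+^{-1}.$$
For $\bd\ne0$, the $\bd$-coefficient of the first series vanishes if $\langle\bd,\ba\rangle\ge0$. That of the second vanishes if $\langle\bd,\ba\rangle\le0$. For $N\ge0$ we have
$$\frac{E_w(w^{-N}Z)}{E_w(w^NZ)}=\prod_{j=0}^{N-1}(1+w^{2j+1-N}Z)^{-1}=\sum_{k\ge0}(-1)^k{N+k-1\brack k}_wZ^k.$$
For $|\bd|\le n$, both $a_2-cq$ and $a_1-bp$ are nonnegative. So by \eqref{mult}, the two vanishing statements are exactly the equations \eqref{recurrence} for the coefficients of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Since $\ba\in\Phi^{im}_+$, we have $a_2<ca_1$ and $a_1<ba_2$. As $\ba$ is $n$-large, $a_1\ge2bn$ and $a_2\ge2cn$.

First take $\gamma$ such that $\ba$ is $(\gamma,2\kappa)$-separated, and let $\delta=\langle\gamma,\ba\rangle$. For $k|\gamma|\le n$, Lemma \ref{greedy} applies to $\ba-k\hat\gamma$ and gives
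$$X[\ba-k\hat\gamma]\equiv_nV\,X^{k\hat\gamma-\ba}\,V^{-1},$$
where $V=U_\gamma$ if $\delta\le0$, and $V=U_\gamma S_\gamma$ if $\delta>0$. By Theorem \ref{stable} and Lemma \ref{local}(b),
$$C[\ba]\equiv_nV\,[\ba;G_{\gamma,-|\delta|}]\,V^{-1}.$$
This proves the formula for this $\gamma$.

If $|\delta|<2\kappa$, then $\gamma$ is the only minimizer of $|\langle\cdot,\ba\rangle|$ on $\Gamma_n$, and we are done. Otherwise $|\langle\gamma',\ba\rangle|\ge2\kappa$ for all $\gamma'\in\Gamma_n$. By Lemma \ref{local}(c), the formula then reads $C[\ba]\equiv_nX[\ba]$ for every choice of $\gamma$.
\end{proof}

\subsection{Comparison with the standard monomials}
Write $M[\ba]=\sum_\bd\pi_\ba(\bd)\,C[\ba-\hd]$. The definition of the triangular basis implies $\pi_\ba(\bd)\in\ZZ[v]$.

\begin{proposition}\label{KL}
Let $\ba$ be $(\gamma,K)$-separated, with $K\ge2\kappa$ and $\gamma\ne(1,0),(0,1)$. Let $\delta=\langle\gamma,\ba\rangle$ and $|\bd|\le n$. Modulo $v^{K-2\kappa}$, the polynomial $\pi_\ba(\bd)$ equals the coefficient of $Z^k$ in $P_{\gamma,\delta}$ if $\bd=k\gamma$, and it vanishes if $\bd$ is not a multiple of $\gamma$.
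\end{proposition}

\begin{proof}
We compute in depth at most $n$ and modulo $v^{K-2\kappa}\ZZ[[v]]$. Separation gives $ba_2\ge K$ and $ca_1\ge K$, so $E_2M[\ba]E_1$ reduces to $X^{-\ba}$ by Lemma \ref{std}. Applying Theorem \ref{stable} to each $\ba-\hd$, we obtain
$$X^{-\ba}\equiv\sum_\bd\pi_\ba(\bd)\,\big[\ba-\hd;\,P_{\gamma,\langle\gamma,\ba-\hd\rangle}^{-1}\big].$$
This is a unitriangular system for the $\pi_\ba(\bd)$. The values in the statement solve it, because $P_{\gamma,\delta}P_{\gamma,\delta}^{-1}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) Take $n=2$ and $\gamma=(1,1)$. Put $h=\gcd(b,c)$ and $\mu=b+c-bc$. Comparing the coefficients of $X^{(b,c)}$ in \eqref{rays} gives
$$\sum_i\phi_\gamma(i)v^i=\frac{v^\mu(1-v^{2bc})}{(1-v^{2b})(1-v^{2c})}.$$
The hypothesis says that $h<\min(b,c)$. Hence $\phi_\gamma(\mu)=1$, and $\phi_\gamma(i)=0$ for $\mu<i\le\mu+2h$. Let $\delta=\mu+h$. By \eqref{GP}, the coefficient of $Z$ in $P_{\gamma,\delta}$ is
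$$\sum_{i>0}\big(\phi_\gamma(\delta+i)-\phi_\gamma(\delta-i)\big)v^i=-v^h+\text{higher terms}.$$

Since $h\mid\delta$, the equation $ba_2-ca_1=\delta$ has solutions with $a_1,a_2$ arbitrarily large. Such a solution is $(\gamma,K)$-separated with $K=\min(ba_2,ca_1)$. Once $K>2\kappa+h$, Proposition \ref{KL} shows that $\pi_\ba(1,1)$ has lowest term $-v^h$. Finally, $C[a_1,0]\,C[0,a_2]=X_3^{a_1}X_0^{a_2}=v^{-a_1a_2}M[\ba]$.

\smallskip
(ii) We may assume $b\mid c$. Choose $\gamma$ such that $\ba''=\ba+\ba'$ is $(\gamma,2\kappa)$-separated. Apply Proposition \ref{transport} to both factors, and then Proposition \ref{localproduct}. This shows that $U_\gamma^{-1}C[\ba]C[\ba']U_\gamma$ is, modulo $\equiv_n$, a positive combination of the $L_\gamma[\ba''-\hd]$ with $|\bd|\le n$.

Each $\ba''-\hd$ is $(\gamma,\kappa)$-separated. By Theorem \ref{stable}, $C[\ba]C[\ba']$ is therefore the same positive combination of the $C[\ba''-\hd]$, modulo $\equiv_n$. Its coefficients are the $m_{\ba,\ba'}(\bd)$.

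\smallskip
(iii) If $\ba\in\Phi^{im}_+$, then $g_\ba(\bd)$ is positive by Theorem \ref{formula} and \eqref{GP}. Otherwise $C[\ba]=X[\ba]$.

For $e_\ba(\bd)$, let $\ba$ be $(\gamma_0,2\kappa)$-separated. We use the notation of Proposition \ref{transport} and work modulo $\equiv_n$.

Suppose $\gamma_0\ne(0,1)$. Since $U_{(1,0)}=E_2^{-1}$, we have $C[\ba]=E_2^{-1}F_{(1,0)}E_2$. The series $F_{(1,0)}$ is a positive combination of monomials $X^{-\ba'}$ with $\langle(0,1),\ba'\rangle\le-\kappa$. Each $E_2^{-1}X^{-\ba'}E_2$ has positive coefficients by Lemma \ref{local}(b),(c).

Suppose $\gamma_0=(0,1)$. Since $U_{(0,1)}=E_1E_2^{-1}$, we have $C[\ba]\equiv_nE_1(E_2^{-1}L_{\gamma_0}[\ba]E_2)E_1^{-1}$. The series in parentheses is a positive combination of monomials $X^{-\ba'}$ with $\langle(1,0),\ba'\rangle\ge\kappa$. Each $E_1X^{-\ba'}E_1^{-1}\equiv_nL_{(1,0)}[\ba']$ has positive coefficients. \qed

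\section{Stable analogues of Kazhdan--Lusztig polynomials}

In this section $b=c=r$ and $t=v^r$. The quiver of \S3.2 is now the $r$-Kronecker quiver. The variety $\mathbf E_\bd(w_1,w_2)$ is denoted $\mathbf E_{\bd,(0,w_1,w_2,0)}$ in \cite{Li}. Suppose that $\bd=(p,q)$ satisfies $p\le\min(w_1,rq)$ and $q\le\min(w_2,rp)$. Then
\begin{equation}\label{stalkKL}
\pi_{(w_2,w_1)}(\bd)=\sum_i\dim\mathcal H^{-i}\big(IC_{\mathbf E_\bd(w_1,w_2)}\big)_0\;t^i.
\end{equation}
Indeed, it is shown in \cite[\S7]{Li} that these stalk polynomials are the coefficients of the standard monomial $v^{w_1w_2}X_2^{w_2}X_{-1}^{w_1}$ in the triangular basis. The automorphism $X_m\mapsto X_{m+1}$ carries the standard monomials used there to ours, and gives \eqref{stalkKL}.

\begin{proof}[Proof of Corollary \ref{stalks}]
Let $\ba=(w_2,w_1)$, so that $\langle\gamma,\ba\rangle=rs$. Fix $n\ge|\gamma|$. As $w_1,w_2\to\infty$, the vector $\ba$ is $(\gamma,K)$-separated with $K\to\infty$. By Proposition \ref{KL} and \eqref{stalkKL}, the series in the corollary converges coefficientwise to $P_{\gamma,rs}$.

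By \eqref{Phi}, $\phi_{k\gamma}$ is supported on $r\ZZ$, and $\phi_{k\gamma}(ry)$ is the sum of the $\Omega_{k\gamma}(j)$ over all $j<y$ with $y-j$ odd. Consequently
$$\sum_{i>0}\big(\phi_{k\gamma}(krs+i)-\phi_{k\gamma}(krs-i)\big)v^i=\sum_j\Omega_{k\gamma}(j)\,\frac{t^{|j-ks|+1}}{1-t^2}.$$
Now use \eqref{GP}, noting that $\epsilon_{k\gamma}=(-1)^j$ whenever $\Omega_{k\gamma}(j)\ne0$.
\end{proof}

By \eqref{euler}, for $k\ge1$ the coefficient of $Z^k$ in the limit is a series with nonnegative coefficients divided by $1-t^2$. So the stable stalk dimensions are nondecreasing in steps of $2$. This is consistent with the unimodality expected in \cite[\S9]{Li}.

\section{Examples}

\subsection{A negative structure constant}\label{ex23}
Let $(b,c)=(2,3)$ and $\ba=(2,3)$. The quantum binomial theorem gives
$$M[2,3]=v^6X_3^2X_0^3=\sum_{p,q}v^{6pq}{3\brack p}_{v^2}{2\brack q}_{v^3}X^{(2p-2,\,3q-3)}.$$
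The coefficients with $pq=0$ are bar-invariant, so $\pi_\ba(1,0)=\pi_\ba(0,1)=0$. The coefficient at $(1,1)$ is
$$v^{13}+v^9+v^7+v^5+v^3+v^{-1}=e_\ba(1,1)+\pi_\ba(1,1).$$
The first summand on the right is bar-invariant and the second lies in $v\ZZ[v]$. Hence $e_\ba(1,1)=v+v^{-1}$, and the basis element $C[0,0]=1$ occurs in $v^6X_3^2X_0^3$ with coefficient
$$v^{13}+v^9+v^7+v^5+v^3-v.$$
For comparison, $\sum_i\phi_{(1,1)}(i)v^i=v^{-1}+v^3+v^5+v^7+\cdots$. So the coefficient of $Z$ in $P_{(1,1),0}$ is $-v+v^3+v^5+v^7+\cdots$.

\subsection{A divisible pair}
Let $(b,c)=(1,6)$ and $\bd=(2,1)$. Then
\begin{align*}
\sum_i\phi_\bd(i)v^i&=\frac{v^6}{1-v^{12}}{6\brack2}_v\\
&=v^{-2}+1+2v^2+2v^4+3v^6+2v^8+3v^{10}+\cdots.
\end{align*}
The inequality of Lemma \ref{key} would fail for $x=7$ and $i=1$. However, $\langle\bd,\ba\rangle=2a_2-6a_1$ is always even. So the restriction on $x$ in that lemma is needed.

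\subsection{Chebyshev polynomials}
Let $b=c=2$ and $\gamma=(1,1)$. Then $\mathcal M_\gamma=\mathbb P^1$, and $\Omega_{k\gamma}=0$ for $k>1$. We get $G_{\gamma,0}=1/(1-Z)$. For large $N$, Theorem \ref{formula} says
$$C[N,N]\equiv_nX[N,N]+X[N-2,N-2]+X[N-4,N-4]+\cdots.$$
This is the familiar relation between Chebyshev polynomials of the second and first kinds.

\subsection{Stalks}
Let $r=3$, $\gamma=(1,2)$ and $s=-4$. Here $\mathcal M_\gamma=\mathbb P^2$, and the coefficient of $Z$ in the product of Corollary \ref{stalks} is
$$\frac{t^3+t^5+t^7}{1-t^2}=t^3+2t^5+3t^7+3t^9+\cdots.$$
For $w_1=w_2=4$, the table in \cite[\S9]{Li} gives $t^3+2t^5+3t^7+3t^9+2t^{11}+t^{13}$ after $t$ is replaced by $t^{-1}$. Four terms have already stabilized.

\section{Some technical proofs}

\subsection{Proof of Lemma \ref{key}}
The argument is a variant of \cite[Lemma 2.1]{Tang}. Write $c=kb$, $w=v^b$ and $\bd=(p,q)$. Then $|I|=k$, $|J|=1$ and $t=w^k$. By Theorem \ref{schur}, the series \eqref{Phi} is a finite sum of series $w^{ks}F(w)$, where $s\in\ZZ$,
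$$F(w)=\frac{\chi(w)}{w^{-k}-w^k},\qquad\chi(w)=s_\lambda(w^{k-1},w^{k-3},\dots,w^{1-k}),$$
and $\lambda$ is a partition of $p$. Let $F_j$ and $\chi_j$ be the coefficients of $w^j$, and put $u=\gcd(p,k)$. Both $ks$ and $\langle\bd,\ba\rangle/b=pa_2-kqa_1$ are multiples of $u$. So it suffices to prove that
\begin{equation}\label{Fineq}
F_{y+j}\ge F_{y-j}\qquad\text{for all }y\in u\ZZ\text{ and }j\ge0.
\end{equation}

The Laurent polynomial $\chi$ is the character of a representation of $SL_2$. Hence $\chi_{z+j}\ge\chi_{z-j}$ whenever $z\le0\le j$. Since
$$F_{y\pm j}=\sum_{l\ge0}\chi_{y-(2l+1)k\pm j},$$
this proves \eqref{Fineq} for $y\le0$.

For $y>0$, consider
$$R(w)=(w^{-y}-w^y)F(w)=\frac{w^{-y}-w^y}{w^{-k}-w^k}\,\chi(w).$$
The denominator has simple zeros, at the points $\zeta$ with $\zeta^{2k}=1$. Suppose that such a $\zeta$ has $\zeta^{2y}\ne1$. Then $\zeta^{2p}\ne1$, because $u\mid y$. Multiplication by $\zeta^2$ permutes the numbers $\zeta^{k-1},\zeta^{k-3},\dots,\zeta^{1-k}$, so $\chi(\zeta)=\zeta^{2p}\chi(\zeta)$ and $\chi(\zeta)=0$.

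Thus $R$ is a Laurent polynomial, and it is invariant under $w\mapsto w^{-1}$. Comparing its coefficients of $w^j$ and $w^{-j}$ gives
$$F_{y+j}-F_{y-j}=F_{-y+j}-F_{-y-j}.$$
The right side is nonnegative by the case already proved. \qed

\subsection{Proof of Lemma \ref{sep}}
Let $\tilde\ba=(ca_1,ba_2)$. Then $\langle\gamma,\ba\rangle=\det(\gamma,\tilde\ba)$ and $|\tilde\ba|\ge4n\kappa$. The sign of $\langle\gamma,\ba\rangle$ is weakly decreasing along $\Gamma_n$. If all these numbers have absolute value at least $2\kappa$, we take $\gamma$ adjacent to the change of sign.

Otherwise choose $\gamma\in\Gamma_n$ with $|\langle\gamma,\ba\rangle|<2\kappa$. For $\gamma'\in\Gamma_n$, add the two coordinates of the identity
$$\det(\gamma,\gamma')\,\tilde\ba=\langle\gamma,\ba\rangle\gamma'-\langle\gamma',\ba\rangle\gamma.$$
This gives
$$\langle\gamma',\ba\rangle\,|\gamma|=\langle\gamma,\ba\rangle\,|\gamma'|-\det(\gamma,\gamma')\,|\tilde\ba|.$$
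If $\gamma'>\gamma$, then $\det(\gamma,\gamma')\ge1$. The right side is then at most $-2n\kappa$, and so $\langle\gamma',\ba\rangle\le-2\kappa$. In the same way, $\gamma'<\gamma$ gives $\langle\gamma',\ba\rangle\ge2\kappa$. \qed

\end{document}
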